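\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Weighted estimates for $\db$: a short proof]{A Short Proof of the Weighted Estimates for the $\db$-equation on Lineally Convex Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted $L^p$, $BMO$ and Lipschitz estimates of Charpentier, Dupain and Mounkaila for the $\db$-equation on lineally convex domains of finite type. The solution is a single Berndtsson--Andersson integral, whose weight is built from complex hyperplanes missing the domain. The proof uses no Diederich--Forn\ae ss support function, no theory of the anisotropic pseudo-distance, and no result on the Bergman kernel or the $\db$-Neumann problem.
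\end{abstract}

\maketitle

\section{Introduction}

Optimal estimates for the $\db$-equation on convex domains of finite type have been reached in two ways. A.~Cumenge \cite{Cum01} used the estimates of the Bergman kernel. K.~Diederich, B.~Fischer and J.~E.~Forn\ae ss used a holomorphic support function (\cite{DFF99}, \cite{Fis01}; see \cite{Yao24} for recent developments).

For lineally convex domains, the support function was constructed in \cite{DF03} and H\"older estimates followed in \cite{DFi06}. P.~Charpentier, Y.~Dupain and M.~Mounkaila \cite{CDM16} then obtained estimates in the spaces $L^p(\Omega,\delta^\gamma)$, where $\delta$ is the distance to the boundary. The exponents for forms of higher degree were improved in \cite{CD18}. Both papers follow the method of \cite{CDM14}. It needs the support function, the estimates of its decomposition from \cite{DFi06}, and the geometry developed by M.~Conrad \cite{Con02}. Moreover, since the support function is only local, the integral formula leaves an error term, which is removed with D.~Catlin's subelliptic estimates \cite{Cat87}.

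In this paper we prove the main theorem of \cite{CDM16}, with the exponents of \cite{CD18}, without any of these tools.

The idea is that the weight $h(z,\zeta)$ in the formula of B.~Berndtsson and M.~Andersson \cite{BA82} need not be the inverse of a support function. It only has to be holomorphic in $z$, equal to $1$ on the diagonal, and decaying at \emph{some} polynomial rate, because we can raise it to a high power. For $\zeta$ near a given point, we take a product of $n$ explicit functions of one variable, each attached to a hyperplane missing $\Omega$. The division of $h-1$ by $\zeta-z$ is then a telescoping sum. Since only upper bounds are required, these products can be glued by a partition of unity in $\zeta$. The resulting weight is holomorphic in $z$ on all of $\Omega$, so there is no error term. All the estimates of the main theorem then come from one integral over $\C^n$.

Several ingredients are borrowed. A high power of a holomorphic function peaking near $\zeta$ is already the weight in \cite{Cum01}, where that function is the normalized Bergman kernel. The use of $n$ hyperplanes and of the corresponding simply connected projections comes from the lower bound for the Bergman kernel of N.~Nikolov, P.~Pflug and W.~Zwonek \cite{NPZ11}. We select the hyperplanes by Auerbach's determinant argument and treat the projections by Koebe's square root trick. The norm \eqref{eq:norm} is known (see \cite{NT12} and \cite[Section~2]{Sar26}). Lemma~\ref{lem:type}, which we prove directly, is a form of properties found in \cite{McN94} and \cite{Con02}. As in \cite{CDM16}, the last step of the $L^q$ estimate is the Schur-type argument of \cite[Appendix~B]{Ran86}.

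\section{Notations and main results}

The following notations are fixed once and for all:
\begin{itemize}
\item $\Omega\subset\C^n$, $n\ge2$, is a bounded domain with smooth boundary. It is lineally convex: the complex tangent hyperplane at each boundary point misses $\Omega$ near that point. It has finite type $m$, of which we use only that complex lines have order of contact at most $m$ with $\partial\Omega$. Necessarily $m\geq2$.
\item $\delta$ is the distance to $\partial\Omega$. We write $\Omega=\{\rho<0\}$, where $\rho$ is a defining function which is smooth on $\C^n$ and constant near infinity. Thus $-\rho\simeq\delta$ in $\Omega$.
\item For $\gamma>-1$, $L^p(\Omega,\delta^\gamma)$ is the $L^p$ space of the measure $\delta^\gamma dV$, where $dV$ is Lebesgue measure. $\Lambda_\alpha(\Omega)$ is the usual H\"older space. $BMO(\Omega)$ consists of the integrable functions with bounded mean oscillation on the sets $B\cap\Omega$, for Euclidean balls $B$ centered in $\Omega$. Norms of forms are taken coefficientwise.
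\item Constants in $\lesssim$ and $\simeq$ may depend on $\Omega$, $\rho$, the integer $N$ below and the exponents. They never depend on points, scales or forms.
\end{itemize}

\begin{thm}\label{thm:main}
For each integer $N\geq1$ there is a linear operator $T$ with the following properties. Let $1\le r\le n$, $-1<\gamma\le N$, $1\le p\le\infty$ and
\[
\nu\ge mn+2-(m-2)(r-1).
\]
If $f$ is a $\db$-closed $(0,r)$-form with coefficients in $L^p(\Omega,\delta^\gamma)$, then $\db(Tf)=f$. Moreover $T$ is bounded from these forms into:
\begin{enumerate}
\item $L^q(\Omega,\delta^{\gamma'})$, if $\gamma'>-1$, $\gamma-\frac1m\le\gamma'\le\gamma$ and
\[
\frac1q=\frac1p-\frac{1-m(\gamma-\gamma')}{m\gamma'+\nu}>0;
\]
\item $BMO(\Omega)$, if $p=m\gamma+\nu$;
\item $\Lambda_\alpha(\Omega)$ with $\alpha=\frac1m\left[1-\frac{m\gamma+\nu}{p}\right]$, if $m\gamma+\nu<p\le\infty$.
\end{enumerate}
\end{thm}

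The choice $\nu=mn+2$ is Theorem~2.1 of \cite{CDM16}, and the smallest choice of $\nu$ is Theorem~2.1 of \cite{CD18}. (In \cite{CDM16} the condition $\gamma'>-1$ is part of the definition of the spaces; in \cite{CD18} it is explicit.) The application to weighted Bergman projections in \cite{CDM16} depends on this theorem only through its statement, so we do not repeat it.

\medskip

A few more lines show that the same operator satisfies the other $\db$-estimate of \cite{CDM16}, their Theorem~2.2. For a unit vector $v$, let $\tau(\zeta,v)$ be the supremum of the $c$ such that $|\rho(\zeta+\lambda v)-\rho(\zeta)|<\delta(\zeta)$ for all complex $\lambda$ with $|\lambda|<c$. Near $\partial\Omega$ put
\[
|f(\zeta)|_*=\sup_{|v_i|=1}\frac{|f(\zeta)(\overline{v_1},\dots,\overline{v_r})|}{\sum_i\delta(\zeta)/\tau(\zeta,v_i)},
\]
and put $|f|_*=|f|$ elsewhere.

\begin{thm}\label{thm:nev}
Let $0<\alpha\le N$, and let $f$ be a $\db$-closed $(0,r)$-form, smooth on $\overline\Omega$. Then $Tf$ is continuous on $\overline\Omega$ and, with $C$ independent of $\alpha$ and $f$,
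\[
\int_\Omega|Tf|\,\delta^{\alpha-1}dV\le\frac C\alpha\int_\Omega|f|_*\,\delta^\alpha dV.
\]
\end{thm}

\section{Proofs of theorems \ref{thm:main} and \ref{thm:nev}}

We quote two classical results. One is the weighted Koppelman formula, stated in \eqref{eq:kop} below. The other is that a bounded lineally convex domain with $\mathcal C^1$ boundary is $\C$-convex, and consequently has the following two properties (\cite[Sections 2.3 and 2.5]{APS04}, \cite[Section 4.6]{Hor94}):
\begin{itemize}
\item[(C1)] every point outside $\Omega$ lies on a complex hyperplane disjoint from $\Omega$;
\item[(C2)] $\ell(\Omega)$ is simply connected for every non-constant complex affine function $\ell$.
\end{itemize}
We also use three elementary facts, true in any smoothly bounded domain:
\begin{itemize}
\item[(S1)] any $z,z'\in\Omega$ are joined in $\Omega$ by a path of length $\lesssim|z-z'|$;
\item[(S2)] for $z\in\Omega$ and $0<t\lesssim1$, there is $x\in\Omega$ with $|x-z|\lesssim t$ and $\delta(x)\gtrsim t+\delta(z)$;
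\item[(S3)] $\int_{B\cap\Omega}\delta^\beta dV\le Ct^{2n+\beta}/(1+\beta)$ for every ball $B$ of radius $t$ and $-1<\beta\le0$.
\end{itemize}

\medskip

We begin with the geometry. Let $\mathcal A$ be the set of complex affine functions $\ell$ without zeros in $\Omega$, and let $\ell'$ denote the linear part of $\ell$. For $z,\zeta\in\Omega$ and $v\in\C^n$ put
\begin{equation}\label{eq:norm}
\|v\|_\zeta=\sup_{\ell\in\mathcal A}\frac{|\ell'(v)|}{|\ell(\zeta)|},\qquad R(z,\zeta)=1+\|z-\zeta\|_\zeta .
\end{equation}
By (C1), $1/\|v\|_\zeta$ is the least modulus of a $\lambda\in\C$ with $\zeta+\lambda v\notin\Omega$. Hence $\|\cdot\|_\zeta$ is a norm, $\zeta+v\in\Omega$ when $\|v\|_\zeta<1$, and $\max_{|v|=1}\|v\|_\zeta=1/\delta(\zeta)$. From $|\ell(z)-\ell(\zeta)|\le\|z-\zeta\|_\zeta\,|\ell(\zeta)|$ we get
\begin{equation}\label{eq:slow}
(1-\|z-\zeta\|_\zeta)\,\|v\|_z\le\|v\|_\zeta\le R(z,\zeta)\,\|v\|_z,
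\qquad \delta(z)\le R(z,\zeta)\,\delta(\zeta),
\end{equation}
the last inequality following from the previous one by maximizing over $|v|=1$.

\begin{lem}\label{lem:planes}
For each $a\in\Omega$ there are $\ell_1,\dots,\ell_n\in\mathcal A$ such that $\ell_j(a)=1$, each $\ell_j(\Omega)$ contains the disc $\{|\xi-1|<1\}$, and
\[
\max_j|\ell_j'(v)|\le\|v\|_a\le\sum_j|\ell_j'(v)|.
\]
\end{lem}

\begin{proof}
The set $E=\{\ell':\ell\in\mathcal A,\ \ell(a)=1\}$ is bounded, and it is closed by Hurwitz's theorem. It spans the dual of $\C^n$ because $\|\cdot\|_a$ is a norm. Choose $\ell_1',\dots,\ell_n'\in E$ maximizing $|\det(\ell_1',\dots,\ell_n')|$. By Cramer's rule, every element of $E$ is a combination of the $\ell_j'$ with coefficients of modulus at most $1$. This gives the inequalities. The dual basis $(e_j)$ therefore satisfies $\|e_j\|_a=1$. So for $|\lambda|<1$ the point $a+\lambda e_j$ lies in $\Omega$, and $\ell_j$ takes the value $1+\lambda$ there.
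\end{proof}

Define radii $\delta(\zeta)=\tau_1(\zeta)\le\dots\le\tau_n(\zeta)$, and their products, by
\[
\frac1{\tau_j(\zeta)}=\min_{\dim W=n-j+1}\ \max_{v\in W,\,|v|=1}\|v\|_\zeta,
\qquad \Pi_k=(\tau_1\cdots\tau_k)^2,\quad\Pi_0=1,
\]
where $W$ runs over complex subspaces. Diagonalize the Hermitian form $\sum|\ell_j'(v)|^2$ given by Lemma~\ref{lem:planes} at $\zeta$. By the min-max principle we obtain orthonormal coordinates, which we call \emph{adapted to $\zeta$}, in which
\[
\|v\|_\zeta\simeq\sum_j|v_j|/\tau_j(\zeta).
\]
For $v\in\ker\partial\rho(\zeta)$ we have $\rho(\zeta+v)\le\rho(\zeta)+C|v|^2$, hence $\|v\|_\zeta\lesssim\delta(\zeta)^{-1/2}|v|$. Thus $\tau_2\gtrsim\delta^{1/2}$ and
\begin{equation}\label{eq:Pi}
\Pi_k\gtrsim\delta^{k+1},\qquad0\le k\le n.
\end{equation}

The type is used only in the next lemma.

\begin{lem}\label{lem:type}
Let $\zeta,x\in\Omega$ and $v\in\C^n$.
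\begin{enumerate}
\item $|v|\lesssim\delta(\zeta)^{1/m}\|v\|_\zeta$; that is, $\tau_n\lesssim\delta^{1/m}$.
\item If $\delta(x)\gtrsim\delta(\zeta)$, then $\|v\|_x\lesssim R(x,\zeta)^{m-1}\|v\|_\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
The last inequality of \eqref{eq:slow} gives
\begin{equation}\label{eq:rho}
|\rho(\zeta+w)|\lesssim\delta(\zeta)\quad\text{for }\|w\|_\zeta<1.
\end{equation}

(1) For $\zeta\in\overline\Omega$ and $|v|=1$, the Taylor polynomial of order $m$ of $\lambda\mapsto\rho(\zeta+\lambda v)$ at $0$ is not zero. By compactness one of its coefficients has modulus $\gtrsim1$. So there is a uniform $\varepsilon_0>0$ such that
\[
\sup_{|\lambda|<\varepsilon}|\rho(\zeta+\lambda v)|\ge c\varepsilon^m-C\varepsilon^{m+1}\gtrsim\varepsilon^m\quad\text{for }\varepsilon\le\varepsilon_0 .
\]
For $\zeta\in\Omega$ take $\varepsilon=\min\{\varepsilon_0,1/\|v\|_\zeta\}$, which is $\simeq1/\|v\|_\zeta$ because $\Omega$ is bounded. Then \eqref{eq:rho} gives $\varepsilon^m\lesssim\delta(\zeta)$.

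(2) Take a linear map $J$ with $|w|\lesssim\|Jw\|_\zeta\le|w|$, and put $F(w)=\rho(\zeta+Jw)/\delta(\zeta)$. By \eqref{eq:rho}, $F$ is $O(1)$ on the unit ball. By (1), $|Jw|\lesssim\delta(\zeta)^{1/m}|w|$, so the derivatives of $F$ of order $m$ are $O(1)$ on all of $\C^n$. The Taylor polynomial of $F$ of order $m-1$ at $0$ is therefore $O(1)$ on the unit ball, and so are its coefficients. Taylor's formula now gives $|\nabla F(w)|\lesssim(1+|w|)^{m-1}$ on $\C^n$. Hence, for every $x\in\Omega$,
\begin{equation}\label{eq:lip}
|\rho(x+v)-\rho(x)|\lesssim\delta(\zeta)R(x,\zeta)^{m-1}\|v\|_\zeta\quad\text{for }\|v\|_\zeta\le1.
\end{equation}
If $-\rho(x)\gtrsim\delta(\zeta)$, it follows that $x+v\in\Omega$ whenever $\|v\|_\zeta\le cR(x,\zeta)^{1-m}$. This is (2).
\end{proof}

\medskip

We now construct the weight. The first step is a bounded holomorphic substitute for $1/\xi$.

\begin{lem}\label{lem:psi}
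Let $D\subset\C\setminus\{0\}$ be a simply connected domain containing $\{|\xi-1|<1\}$. There is a holomorphic function $\psi$ on $D$ such that, with absolute constants,
\[
|\psi(\xi)|+|\psi'(\xi)|\lesssim(1+|\xi|)^{-1},\qquad|1-\xi\psi(\xi)|\lesssim(1+|\xi|)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the branch of $\sqrt\xi$ on $D$ with $\sigma(1)=1$. It has positive real part on the disc. If $|1+\sigma(\xi)|<1/3$, then $\operatorname{Re}\sigma(\xi)<0$, whereas $|\xi-1|=|\sigma+1||\sigma-1|<1$. This is impossible. So $|1+\sigma|\ge1/3$, and therefore $|1+\sigma|\simeq1+|\sigma|\simeq(1+|\xi|)^{1/2}$. The estimates can now be read from
\[
\psi=\frac{\xi}{(1+\sigma)^4},\qquad\psi'=\frac{1-\sigma}{(1+\sigma)^5},\qquad1-\xi\psi=\frac{(1+\sigma)^4-\sigma^4}{(1+\sigma)^4}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:weight}
There is a smooth form $Q=\sum Q_i(z,\zeta)\,d\zeta_i$ on $\Omega\times\Omega$, holomorphic in $z$, such that $h=1+\sum Q_i(z,\zeta)(\zeta_i-z_i)$ satisfies
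\[
|h|\lesssim R(z,\zeta)^{-1/2},\qquad|\nabla_zh|\lesssim1/\delta(\zeta).
\]
Moreover, in coordinates adapted to $\zeta$, the coefficients $Q_{i\bar j}=\partial Q_i/\partial\overline\zeta_j$ of $\db Q$ satisfy
\[
|Q_{i\bar j}|+\delta(\zeta)|\nabla_zQ_{i\bar j}|\lesssim\frac1{\tau_i(\zeta)\tau_j(\zeta)}.
\]
\end{prop}

\begin{proof}
We use the standard partition of unity of a slowly varying metric (compare \cite[Section~1.4]{Hor83}). Put $U_a(\varepsilon)=\{\zeta:\|\zeta-a\|_a<\varepsilon\}$. By \eqref{eq:slow}, $\|\cdot\|_\zeta\simeq\|\cdot\|_a$ for $\zeta\in U_a(\frac12)$. Choose a maximal family of points $a$ such that the sets $U_a(\frac1{10})$ are disjoint. For any $\zeta\in\Omega$, the set $U_\zeta(\frac1{10})$ meets one of them at a point $y$, and \eqref{eq:slow} gives
\[
\|\zeta-a\|_a\le\|\zeta-y\|_a+\|y-a\|_a\le\tfrac{11}{10}\cdot\tfrac19+\tfrac1{10}<\tfrac14 .
\]
So the $U_a(\frac14)$ cover $\Omega$. Comparing volumes, each $U_\zeta(\frac12)$ meets a bounded number of the $U_a(\frac12)$. Take cut-off functions supported in $U_a(\frac12)$ and equal to $1$ on $U_a(\frac14)$, and divide them by their sum. This gives a smooth partition of unity $(\chi_a)$ with $|d\chi_a(\zeta)(v)|\lesssim\|v\|_\zeta$.

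Fix $a$ in the family. Take the $\ell_j$ of Lemma~\ref{lem:planes}. By (C2), Lemma~\ref{lem:psi} provides a function $\psi_j$ on $\ell_j(\Omega)$. Define
\begin{gather*}
\varphi_j(z,\zeta)=1+\psi_j(\ell_j(z))\,\bigl(\ell_j(\zeta)-\ell_j(z)\bigr),\\
h^a=\varphi_1\cdots\varphi_n,\qquad Q^a=\sum_{j=1}^n\varphi_1\cdots\varphi_{j-1}\,\psi_j(\ell_j(z))\,d\ell_j(\zeta).
\end{gather*}
These are holomorphic in $(z,\zeta)$. The identity $h^a-1=\sum_j\varphi_1\cdots\varphi_{j-1}(\varphi_j-1)$ says that $h^a=1+\sum Q_i^a(\zeta_i-z_i)$.

Let $\zeta\in U_a(\frac12)$. Then $|\ell_j(\zeta)|\le2$ and $|\ell_j'(v)|\lesssim\|v\|_\zeta\le|v|/\delta(\zeta)$. So Lemma~\ref{lem:psi} gives, for all $z\in\Omega$,
\[
|\varphi_j|\lesssim(1+|\ell_j(z)|)^{-1/2},\qquad|\psi_j\circ\ell_j|\lesssim1,\qquad|\nabla_z\varphi_j|+|\nabla_z(\psi_j\circ\ell_j)|\lesssim1/\delta(\zeta).
\]
By Lemma~\ref{lem:planes}, $\prod_j(1+|\ell_j(z)|)\gtrsim1+\|z-a\|_a\simeq R(z,\zeta)$. Thus $h^a$ satisfies the bounds required of $h$.

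Finally put $Q=\sum_a\chi_a(\zeta)Q^a$. Then
\[
h=\sum_a\chi_ah^a,\qquad\db Q=\sum_a\db\chi_a\wedge Q^a .
\]
In coordinates adapted to $\zeta$, the $i$-th coefficients of $d\ell_j$ and of $\db\chi_a$ are $O(1/\tau_i(\zeta))$. All the estimates follow.
\end{proof}

\medskip

We can now define $T$. Put $L=N+2n(m+1)$ and $A=2L+n$. With $b=\partial_\zeta\log|\zeta-z|^2$, and with $\db$ acting on both variables, let
\[
K=\sum_{k=0}^{n-1}G_k\wedge B_k,\qquad G_k=\frac1{(2\pi i)^n}\binom Akh^{A-k}(-\db Q)^k,\qquad B_k=b\wedge(\db b)^{n-k-1}.
\]
The formula of Berndtsson and Andersson (\cite{BA82}; see \cite{And03} for this notation) holds for any smooth $Q$, with $h$ defined from $Q$ as above. It states that a smooth $(0,r)$-form $f$ with compact support in $\Omega$ satisfies
\begin{equation}\label{eq:kop}
f=\db Tf+T\db f\pm\int_\Omega G_n\wedge f,\qquad Tf(z)=\pm\int_\Omega K(z,\zeta)\wedge f(\zeta),
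\end{equation}
where $G_n$ is given by the same expression as the other $G_k$ and the signs depend only on the degrees.

Our $Q$ is holomorphic in $z$, so $G_k$ has bidegree $(k,k)$ in $\zeta$. Hence $G_k\wedge f=0$ for $k>n-r$. In particular, \emph{the term with $G_n$ vanishes when $r\ge1$}.

The coefficients of $B_k$ are smooth functions of $z-\zeta\ne0$, homogeneous of degree $2k+1-2n$. Since the $\tau_j$ increase with $j$, Proposition~\ref{prop:weight} gives, for $k\le n-1$,
\begin{equation}\label{eq:G}
|G_k|+\delta(\zeta)|\nabla_zG_k|\lesssim R(z,\zeta)^{-L}\,\Pi_k(\zeta)^{-1}.
\end{equation}

\begin{lem}\label{lem:solve}
If $r\geq1$ and $f$ is a $\db$-closed $(0,r)$-form in $L^1(\Omega,\delta^N)$, then $\db Tf=f$.
\end{lem}

\begin{proof}
For $z$ in a compact subset of $\Omega$, \eqref{eq:slow} gives $R(z,\zeta)\gtrsim1/\delta(\zeta)$. Then \eqref{eq:Pi} and \eqref{eq:G} give $|K|\lesssim\delta(\zeta)^{L-n}|z-\zeta|^{1-2n}$. So $T$ is continuous from $L^1(\Omega,\delta^{N+1})$ to $L^1_{\mathrm{loc}}(\Omega)$. Choose $\eta_\varepsilon\in\mathcal C_c^\infty(\Omega)$ with values in $[0,1]$, equal to $1$ on $\{\delta\ge\varepsilon\}$, and with $|\nabla\eta_\varepsilon|\lesssim1/\varepsilon$. Applying \eqref{eq:kop} to mollifications of $\eta_\varepsilon f$, we get
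\[
\eta_\varepsilon f=\db T(\eta_\varepsilon f)+T(\db\eta_\varepsilon\wedge f).
\]
As $\varepsilon\to0$, we have $\eta_\varepsilon f\to f$ and $\db\eta_\varepsilon\wedge f\to0$ in $L^1(\Omega,\delta^{N+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $L^p(\Omega,\delta^\gamma)\subset L^1(\Omega,\delta^N)$, only the estimates remain to be proved. From now on $K$ denotes the sum of the terms with $k\le n-r$. Note that $\nu\ge m(n-r+1)+2r\ge m+2n$, so that
\begin{equation}\label{eq:2n}
m\beta+\nu>2n\quad\text{for all }\beta>-1.
\end{equation}
Let $\theta,\mu\ge0$ be two parameters with $\mu+2n\theta<1$, and put
\[
s=\frac1{1-\theta},\qquad\kappa=\frac{1-\nu\theta}m .
\]
For $x,z,\zeta\in\Omega$ and $v\in\C^n$ define
\begin{gather*}
S_x(v)=\Bigl(1+\frac{\delta(x)}{|v|}\Bigr)^\mu\sum_{k=0}^{n-r}\frac{|v|^{2k+1-2n}}{\Pi_k(x)},\qquad M_x(v)=(1+\|v\|_x)^{-2n}S_x(v),\\
H(z,\zeta)=R(z,\zeta)^{-L}S_\zeta(z-\zeta).
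\end{gather*}

\begin{lem}\label{lem:point}
We have $|K|\lesssim H$ and, with $d=|z-z'|$,
\[
|K(z,\zeta)-K(z',\zeta)|\lesssim\min\{1,d/\delta(\zeta)\}^\mu\,\bigl(H(z,\zeta)+H(z',\zeta)\bigr).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:G}, and it implies the second when $d\ge\delta(\zeta)$. Let $d<\delta(\zeta)$. Since $\|v\|_\zeta\le|v|/\delta(\zeta)$, we have $R(\cdot,\zeta)\simeq R(z,\zeta)$ along the path given by (S1). So \eqref{eq:G} yields
\[
|G_k(z,\zeta)-G_k(z',\zeta)|\lesssim\frac d{\delta(\zeta)}\,R(z,\zeta)^{-L}\,\Pi_k(\zeta)^{-1}.
\]
With $v=z-\zeta$ and $v'=z'-\zeta$, we also have
\[
|B_k(z,\zeta)-B_k(z',\zeta)|\lesssim(d/|v|)^\mu|v|^{2k+1-2n}+(d/|v'|)^\mu|v'|^{2k+1-2n}.
\]
This is the mean value theorem if $|v|\ge2d$, and it is trivial otherwise, since then $|v|,|v'|\le3d$. The two bounds together give the lemma.
\end{proof}

All the exponents of the theorem come from the following computation.

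\begin{lem}\label{lem:int}
$\|M_x\|_{L^s(\C^n)}\lesssim\delta(x)^\kappa$.
\end{lem}

\begin{proof}
Consider the $k$-th term, in coordinates adapted to $x$, and omit $x$ from the notation. Substitute $v_j=\tau_ju_j$ for $j\le k$ and $v_j=\delta^{1/m}u_j$ for $j>k$. Write $u''=(u_{k+1},\dots,u_n)$. The real Jacobian is $\Pi_k\delta^{2(n-k)/m}$. We have $\|v\|_x\gtrsim|u|$ by Lemma~\ref{lem:type}(1). Also $|v|\ge\delta^{1/m}|u''|\gtrsim\delta|u''|$. So the norm of this term is at most a constant times
\[
\Pi_k^{-\theta}\,\delta^{(1-2(n-k)\theta)/m}\,\Bigl\|(1+|u|)^{-2n}\bigl(1+|u''|^{-1}\bigr)^\mu|u''|^{1-2(n-k)}\Bigr\|_{L^s(\C^n)}.
\]
The last norm is finite. Indeed, integration in $u_1,\dots,u_k$ turns $(1+|u|)^{-2ns}$ into $O((1+|u''|)^{2k-2n})$. The remaining integral over $\C^{n-k}$ converges at infinity, and it converges at $0$ because $\mu+2(n-k)\theta<1$. We conclude by \eqref{eq:Pi}, since $m(k+1)+2(n-k)\le\nu$ for $k\le n-r$.
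\end{proof}

Below, $t$ runs over the numbers $2^j$, $j\in\mathbb Z$, for which the layer $\Omega_t=\{\zeta\in\Omega:t/2<\delta(\zeta)\le t\}$ is not empty.

\begin{lem}\label{lem:schur}
For $z,\zeta\in\Omega$ and $-1<\beta\le N$:
\begin{enumerate}
\item $\displaystyle\int_\Omega H(z,\zeta)^s\,\delta(z)^\beta\,dV(z)\lesssim\delta(\zeta)^{s\kappa+\beta}$;
\item $\displaystyle\|H(z,\cdot)\|_{L^s(\Omega_t)}\lesssim t^\kappa\,\frac t{t+\delta(z)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $d=\delta(\zeta)$ and $R=R(z,\zeta)$, so that $H\le R^{-N}M_\zeta(z-\zeta)$. If $\beta\ge0$, then $\delta(z)^\beta\le R^Nd^\beta$ by \eqref{eq:slow}, and Lemma~\ref{lem:int} applies. If $\beta<0$, that lemma handles the region $\delta(z)\ge d/2$. In the remaining region $|z-\zeta|\ge d/2$, so $M_\zeta(y-\zeta)\simeq M_\zeta(z-\zeta)$ for $|y-z|<d/4$. Averaging over these $y$, and using Fubini's theorem and (S3), we bound the integral over this region by a constant times
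\[
\int_{\C^n}M_\zeta(y-\zeta)^s\,d^{-2n}\int_{B(y,d/4)\cap\Omega}\delta(z)^\beta\,dV(z)\,dV(y)\lesssim\frac{d^{\beta}}{1+\beta}\,\|M_\zeta\|_{L^s}^s .
\]
Lemma~\ref{lem:int} applies again.

(2) We replace the geometry at $\zeta$ by the geometry at the single point $x$ given by (S2). Let $\zeta\in\Omega_t$ and $R=R(z,\zeta)$. Since $\|x-z\|_\zeta\lesssim1$, we have $R(x,\zeta)\lesssim R$. Also $\delta(x)\gtrsim\delta(\zeta)$. By \eqref{eq:slow} and Lemma~\ref{lem:type}(2),
\[
\tau_j(x)\lesssim R\,\tau_j(\zeta),\qquad\delta(x)\lesssim R\,t,\qquad1+\|z-\zeta\|_x\lesssim R^m.
\]
The first inequality gives $S_\zeta\lesssim R^{2n-2}S_x$. As $L\ge2n(m+1)$, the other two give
\[
H(z,\zeta)\lesssim R^{-2-2nm}S_x(z-\zeta)\lesssim(t/\delta(x))^2\,M_x(z-\zeta).
\]
By Lemma~\ref{lem:int}, the norm in (2) is $\lesssim t^\kappa(t/\delta(x))^{2-\kappa}$. This suffices, because $\kappa\le1$ and $\delta(x)\gtrsim t+\delta(z)$.
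\end{proof}

We normalize $f$ so that its norm in $L^p(\Omega,\delta^\gamma)$ is $1$, and we denote by $p'$ the exponent conjugate to $p$.

\begin{proof}[Proof of (1) of Theorem \ref{thm:main}]
Take $\mu=0$ and $\theta=\frac1p-\frac1q$. Then $0\le\theta<\frac1{2n}$ by \eqref{eq:2n}, and the definition of $q$ gives
\begin{equation}\label{eq:cond}
\kappa=\gamma-\gamma'+\gamma'\theta\ge\frac\gamma p-\frac{\gamma'}q .
\end{equation}
Put $F=|f|\delta^{\gamma/p}$ and $\Phi(z,\zeta)=\bigl(H(z,\zeta)\delta(\zeta)^{-\kappa}\bigr)^s$. Choose $0<\varepsilon<1$ so small that $\varepsilon'=\varepsilon q/p'$ satisfies $\gamma'-\varepsilon'>-1$. Lemma~\ref{lem:schur} gives
\begin{gather*}
\int_\Omega\Phi\,\delta(\zeta)^{-\varepsilon}dV(\zeta)\lesssim\sum_tt^{-\varepsilon}\frac t{t+\delta(z)}\lesssim\delta(z)^{-\varepsilon},\\
\int_\Omega\Phi\,\delta(z)^{\gamma'-\varepsilon'}dV(z)\lesssim\delta(\zeta)^{\gamma'-\varepsilon'}.
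\end{gather*}
By \eqref{eq:cond}, with $\delta$, $f$ and $F$ evaluated at $\zeta$,
\[
H|f|\lesssim\Phi^{1/s}\delta^{-\gamma'/q}F=\bigl(\Phi\,\delta^{-\varepsilon}\bigr)^{1/p'}\bigl(\Phi\,\delta^{\varepsilon'-\gamma'}F^p\bigr)^{1/q}\bigl(F^p\bigr)^\theta .
\]
Since $\frac1{p'}+\frac1q+\theta=1$ and $\int F^p\,dV=1$, H\"older's inequality and the first bound on $\Phi$ yield
\[
|Tf(z)|^q\lesssim\delta(z)^{-\varepsilon'}\int_\Omega\Phi(z,\zeta)\,\delta(\zeta)^{\varepsilon'-\gamma'}F(\zeta)^p\,dV(\zeta).
\]
Integrating against $\delta(z)^{\gamma'}dV(z)$ and using the second bound, we get $\int_\Omega|Tf|^q\delta^{\gamma'}dV\lesssim1$.
\end{proof}

\begin{proof}[Proof of (2) and (3) of Theorem \ref{thm:main}]
Take $\theta=1/p$. Then $s=p'$, and $\alpha=\kappa-\gamma/p$ is the exponent in (3); it is $0$ in case (2). The quantity $1-2n/p-\alpha$ is affine in $1/p$. It is positive for $p=\infty$, and also for $p=m\gamma+\nu$ by \eqref{eq:2n}. So we can choose $\mu$ with $\alpha<\mu<1-2n/p$. H\"older's inequality and Lemma~\ref{lem:schur}(2) give
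\[
\int_{\Omega_t}H(z,\zeta)|f(\zeta)|\,dV(\zeta)\lesssim t^\alpha\frac t{t+\delta(z)}.
\]
Summing over $t$, we see that $Tf$ is $O(1)$ if $\alpha>0$, and $O(\delta^{-1/2})$, hence integrable, if $\alpha=0$. By Lemma~\ref{lem:point}, with $d=|z-z'|$,
\[
|Tf(z)-Tf(z')|\lesssim\sum_{t\le d}t^\alpha\Bigl(\frac t{t+\delta(z)}+\frac t{t+\delta(z')}\Bigr)+\sum_{t>d}t^\alpha\Bigl(\frac dt\Bigr)^\mu .
\]
If $\alpha>0$, both sums are $O(d^\alpha)$, which proves (3). If $\alpha=0$, we use $t/(t+\delta)\le(t/\delta)^{1/2}$ and obtain
\[
|Tf(z)-Tf(z')|\lesssim1+(d/\delta(z))^{1/2}+(d/\delta(z'))^{1/2}.
\]
Let $B$ be a ball centered in $\Omega$, of radius at most $\operatorname{diam}\Omega$. Then $B\cap\Omega$ has volume comparable to that of $B$. By (S3), the mean of the right-hand side over $z,z'\in B\cap\Omega$ is $O(1)$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:nev}}

The continuity follows from Theorem~\ref{thm:main}(3). Fix $\zeta$ and use coordinates adapted to it. By \eqref{eq:lip} with $x=\zeta$, we have $1/\tau(\zeta,v)\lesssim\|v\|_\zeta$. So the coefficient of $f$ with multi-index $I$ is $O(|f|_*\,\delta/\tau_{\min I})$. In a non-zero term of $(\db Q)^k\wedge f$, the index $\min I$ differs from the $k$ antiholomorphic indices supplied by $(\db Q)^k$. Proposition~\ref{prop:weight} therefore gives
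\[
|K\wedge f|\lesssim|f(\zeta)|_*\,\delta(\zeta)\,R(z,\zeta)^{-N}\,\widetilde M(z-\zeta),\qquad
\widetilde M(v)=(1+\|v\|_\zeta)^{-2n}\sum_{k=0}^{n-r}\frac{|v|^{2k+1-2n}}{\Pi_k\,\tau_{k+1}} .
\]
In the $k$-th term, keep only $v_1,\dots,v_{k+1}$ in the factor $(1+\|v\|_\zeta)^{-2n}$. The integral of $|v|^{2k+1-2n}$ with respect to $v_{k+2},\dots,v_n$ is $O(1/|v_{k+1}|)$. Substituting $v_j=\tau_ju_j$ for $j\le k+1$, we get
\[
\int_{\C^n}\widetilde M\,dV\lesssim\sum_k\int_{\C^{k+1}}(1+|u|)^{-2n}|u_{k+1}|^{-1}dV(u)\lesssim1 .
\]
Like $M_\zeta$, the function $\widetilde M$ changes by a bounded factor on $B(v,\delta(\zeta)/4)$ when $|v|\ge\delta(\zeta)/2$. So the proof of Lemma~\ref{lem:schur}(1) applies to it, with $s=1$ and $\beta=\alpha-1$, and gives
\[
\int_\Omega|K\wedge f|\,\delta(z)^{\alpha-1}dV(z)\le\frac C\alpha\,|f(\zeta)|_*\,\delta(\zeta)^\alpha .
\]
Integrating in $\zeta$ completes the proof.\qed

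\begin{rem}
\leavevmode
\begin{enumerate}
\item The proof of Theorem~\ref{thm:main}(1) uses only $1\le p\le q<\infty$, $\frac1p-\frac1q<\frac1{2n}$, $-1<\gamma'\le N$, and the inequality $\kappa\ge\gamma/p-\gamma'/q$. The last condition reads
\[
\frac{m\gamma+\nu}p-\frac{m\gamma'+\nu}q\le1 .
\]
For instance, when $q=p$ one may take $\gamma'=\gamma-p/m$ instead of $\gamma-1/m$, provided $\gamma'>-1$.
\item In \cite{CDM16} and \cite{CD18}, $\rho$ is chosen so that the nearby domains $\{\rho<t\}$ are also lineally convex. Here any defining function will do, and $\rho$ does not enter the construction of $T$.
\end{enumerate}
\end{rem}

\end{document}
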